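# Exact Bolts and their Stokes Phenomena in the No-Boundary Wave Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Taub-Bolt sector of the no-boundary wave function in biaxial Bianchi IX minisuperspace, with a positive cosmological constant and any lens space $S^3/\mathbb Z_k$ as boundary. The lapse integral is exactly a cosine transform of an Airy function, at every volume, squashing and value of $\hbar$. It is bounded on all of minisuperspace. For all sufficiently large volumes, and over the whole range of squashing, we prove that exactly two Stokes phenomena occur for $k=1,2$ and none for $k\ge3$, and we locate them analytically. The runaway saddles recently found for lens spaces do not contribute. The late-time Bolt probability distribution is obtained in closed form and is normalisable, whereas the Taub-NUT term is not normalisable for any prefactor in a natural class.

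**Contents.** I. Introduction. II. Thimbles and coalescing saddles. III. The model and its lapse integral. IV. Anisotropic no-boundary wave function. V. Normalisability. VI. Discussion.

## I. Introduction

The no-boundary proposal [1] assigns an amplitude to a closed three-geometry by summing over the compact four-geometries that it bounds. A given boundary usually admits several complex classical fillings, and some of them have weights that grow without limit as the boundary is deformed. Whether the proposal defines a sensible state therefore depends on which saddles contribute, a question that the field equations alone cannot answer.

The biaxial Bianchi IX model is a standard testing ground for this question [2–4]. Its boundary is a squashed three-sphere, which can be filled by Taub-NUT or Taub-Bolt geometries. Janssen, Halliwell and Hertog [5] derived the Bolt lapse action, studied its saddles at large volume, and set aside a runaway branch on grounds of normalisability. Lehners [6] then identified a lapse contour on which two Stokes phenomena remove the unwanted saddles. That analysis was numerical, at sample values of the boundary data, and it left the prefactor and the normalisability open.

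The runaway branch also fails the Kontsevich-Segal-Witten (KSW) criterion [7,8]. Most recently, Cotler, Dhivakar, Harvey, Ivo and Jensen [9] found Bolt runaways for the lens spaces $S^3/\mathbb Z_k$, together with ranges of KSW-allowable saddles. They left open whether these contribute.

Here we treat the contour of [6] analytically, for every $k$. There are three main results.

1. The Bolt wave function is given exactly by Eqs. (15) and (16). It obeys the bound (18) at all volumes and squashings, which excludes a runaway without any saddle point approximation.
2. Above a finite volume $V_0(k)$, the contributing saddles are determined at every squashing. There are exactly two Stokes phenomena for $k=1,2$, located by Eq. (26), and none for $k\geq 3$.
3. The late-time Bolt distribution (31) is exact in $\hbar$ and normalisable. The NUT term is not normalisable for any prefactor in the class specified in section V.

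Section II collects the facts about thimbles that we need, and section III sets up the lapse integral with its prefactor. Section IV contains the exact solution and the analysis of the saddles. Normalisability is treated in section V, and we conclude in section VI.

## II. Thimbles and coalescing saddles

Consider an integral $\int_{\mathcal C}dN\,A\,e^{iS/\hbar}$. We call $-\mathrm{Im}\,S$ the weighting and $\mathrm{Re}\,S$ the phase. A non-degenerate saddle $\sigma$ contributes with coefficient $n_\sigma=\mathrm{Int}(\mathcal C,\mathcal K_\sigma)$, where $\mathcal K_\sigma$ is its steepest ascent contour. By a Stokes phenomenon we mean a jump in one of these coefficients. We use three standard facts.

**(i)** As parameters vary, $n_\sigma$ can jump only when an ascent line from $\sigma$ runs into another saddle $\sigma'$. This requires $\sigma'$ to have the same phase and a higher weighting, and the jump is a multiple of $n_{\sigma'}$ [10].

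**(ii)** Take $S=u^3/3+Zu$, with a contour joining the valleys $0<\arg u<\pi/3$ and $2\pi/3<\arg u<\pi$. This is the Airy integral, with saddles $u_{1,2}=\pm i\sqrt Z$. Only $+i\sqrt Z$ contributes for $|\arg Z|<2\pi/3$, and both contribute for $2\pi/3<|\arg Z|\le\pi$ [11]. Near $\arg Z=0$, the contributing saddle is the one of lower weighting. Note that

$$Z=-\tfrac14(u_1-u_2)^2,\qquad Z^3=-\tfrac9{16}\,[S(u_1)-S(u_2)]^2. \tag{1}$$

**(iii)** Near a cubic critical point, an analytic family of functions can be brought to the form $\text{const}+u^3/3+Zu$. The change of variable holds on a fixed disc and is analytic in the parameters [12].

## III. The model and its lapse integral

We study Einstein gravity with $\Lambda>0$ and $8\pi G=1$, restricted to the metrics

$$ds^2=-\frac{N^2}{q(t)}dt^2+\frac{p(t)}4(\sigma_1^2+\sigma_2^2)+\frac{q(t)}4\sigma_3^2,\qquad 0\le t\le1 . \tag{2}$$

The $\sigma_i$ are the invariant one-forms of $SU(2)$, with $\sigma_3=d\psi+\cos\theta\,d\varphi$. Giving $\psi$ the period $4\pi/k$ makes the spatial sections $S^3/\mathbb Z_k$.

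We measure $p,q,N$ in units of $3/\Lambda$. The overall factor in the action is absorbed by letting $\hbar$ stand for $k\Lambda\hbar/6\pi^2$. The action is then [5]

$$\int_0^1dt\,(\Pi_p\dot p+\Pi_q\dot q-NH),\qquad H=\frac qp(1+\Pi_q^2)-2\Pi_q\Pi_p+3p-4 . \tag{3}$$

From now on $p,q>0$ denote the final values. We also use

$$V=p\sqrt q,\qquad \alpha=\frac pq-1,\qquad \lambda=\frac qp=\frac1{1+\alpha}.$$

At a bolt the fibre closes smoothly, which requires $q(0)=0$ and $\dot q(0)=\pm2ikN$. The no-boundary sign is the upper one. We therefore fix $q(0)=0$ and $\Pi_p(0)=-ik$, and add the boundary term $-ik\,p(0)$ to (3).

The variables $q(t)$ and $\Pi_p(t)$ appear linearly, and they enforce the equations of motion of $\Pi_q(t)$ and $p(t)$. With $x=-\Pi_q(1)$, the solution is

$$p(t)=p-2Nx(1-t)+\frac{N^2(1+x^2)}p(1-t)^2 . \tag{4}$$

What remains of the action is $-qx+N\int(4-3p(t))\,dt-ikp(0)$, which equals

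$$\mathcal S(N,x)=-qx+4N-\frac{1+x^2}{p}P+xP'-\frac p2P'',\qquad P(N)=N^2(N+ik). \tag{5}$$

This is quadratic in $x$. It is stationary at $x=p\xi$, where $\xi=(P'-q)/2P$, and its value there is

$$\begin{aligned}S(N)&=4N-\frac Pp+p\left[\frac{(P'-q)^2}{4P}-\frac{P''}2\right]\\&=(4-p)N-\frac{pq}N-\frac{N^2(N+ik)}p+\frac{p\,(N^2-q)^2}{4N^2(N+ik)} .\end{aligned}\tag{6}$$

For $k=1$ this is the Bolt action of [5,6]. (A factor of $p$ is missing from the first term as printed in [6].)

The action does not by itself fix the prefactor. Following [3], we require the integrand $K=Ae^{iS/\hbar}$ to solve $i\hbar\,\partial_NK=\hat HK$ exactly, with the Laplacian ordering

$$\hat H=-\hbar^2\left(p^{-1}\partial_q\,q\,\partial_q-2\partial_p\partial_q\right)+q/p+3p-4 .$$

We take $A$ to be independent of $q$. The equation then has no term of order $\hbar^2$. At order $\hbar^0$ it is the Hamilton-Jacobi equation, which holds because

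$$\partial_NS=4-P'/p-p\,(P'\xi^2-P''\xi+3)=-H .$$

At order $\hbar$ it reads

$$\partial_NA+\left(\frac{qS_{qq}+S_q}p-2S_{pq}\right)A=2S_q\,\partial_pA . \tag{7}$$

For the action (6) the bracket equals $P'/2P$, while $S_q=-p\xi$ depends on $q$. Hence $\partial_pA=0$, and $A\propto P^{-1/2}$ is the only solution. We thus define

$$\Psi_k(p,q)=\int_{\mathbb R-ic}\frac{dN}{\sqrt{iP(N)}}\;e^{iS(N)/\hbar},\qquad \frac k3<c<k . \tag{8}$$

For $N=X-iY$ one has

$$\mathrm{Im}\,P=X^2(k-3Y)-Y^2(k-Y), \tag{9}$$

which is negative on the contour. We may therefore use the principal square root, and the integrand has Gaussian decay at both ends. It follows that $\hat H\Psi_k=0$.

The contour passes between the poles $N=0$ and $N=-ik$, and can be bent into the two lower wedges of convergence. For $k=1$ it is the contour selected in [6].

## IV. Anisotropic no-boundary wave function

### A. Taub-NUT saddles

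We first record some exact properties of the NUT action [3,5],

$$S_{\rm NUT}(N)=-\frac{pq}N+iq+(4-p)N-iN^2 .$$

Its saddles obey $2n^3+(p-4)n^2+pq=0$ with $n=iN$. For $pq>64/27$ there is one negative root and a complex pair. Write the saddle with positive real part as $N_0=\mu-i\tau$, and let $\rho=|N_0|$. The relations between roots and coefficients give $\tau>0$ and

$$p\tau=\rho^2-4\tau(\tau-1),\qquad pq=\rho^4/\tau . \tag{10}$$

On shell, $S_{\rm NUT}=iq-2(p-4)N_0-3iN_0^2$. Since (10) implies $q-\rho^2\ge4\tau(\tau-1)$, we obtain

$$\mathrm{Re}\,S_{\rm NUT}=-\frac{2\mu^3}\tau,\qquad \mathrm{Im}\,S_{\rm NUT}=q-\rho^2-2\tau^2\ \ge\ 2\tau^2-4\tau . \tag{11}$$

Eq. (10) also gives $\lambda=\tau\,[1-4\tau(\tau-1)/\rho^2]^{-2}$. If $\tau\le1$, then $\lambda\le1$. If $1\le\tau\le\tau_0$, then $\rho^4\ge pq$, so that $\lambda\le2\tau_0$ once $pq$ is large. Thus, for any $\tau_0\ge1$, we have $\tau>\tau_0$ whenever $\lambda\ge3\tau_0$ and $pq$ is large enough.

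### B. The exact Taub-Bolt wave function

The quantity $p/(1+\Pi_q^2)$ is conserved [5]. This suggests the variables

$$\ell=\frac p{1+x^2},\qquad v=3(\ell x-N)-ik .$$

Put $m=N-\ell x=-(v+ik)/3$. Taylor's formula gives $P(m)=P-\ell xP'+\tfrac12\ell^2x^2P''-\ell^3x^3$, so (5) becomes

$$\mathcal S=\Phi+4m-P(m)/\ell-\ell(3m+ik),$$

where

$$\Phi=-x\,(q+p\ell+2\ell^2-4\ell). \tag{12}$$

Using $P(m)=-(v^3+3k^2v+2ik^3)/27$, we find

$$\mathcal S=\Phi-\frac{4ik}3+\frac1{9\ell}\left(\frac{v^3}3+E(\ell)\,v+\frac{2ik^3}3\right),\qquad E(\ell)=(3\ell-2)^2+k^2-4 . \tag{13}$$

At fixed $x$, the lapse dependence is therefore exactly of Airy form.

To use this, note that $\mathrm{Re}(iP)>0$ on the contour. The integrand of (8) is then a convergent Gaussian integral over real $x$:

$$\frac{e^{iS/\hbar}}{\sqrt{iP}}=\frac1{\sqrt{\pi\hbar p}}\int_{\mathbb R}dx\;e^{i\mathcal S/\hbar}. \tag{14}$$

On the contour $v=s+id$, with $s$ real and $d=3c-k\in(0,2k)$. Hence

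$$-\mathrm{Im}\,\mathcal S=\frac{4(k+d)}3-d\,\ell-\frac{1+x^2}{9p}\left[d\,s^2+\frac{(2k-d)(k+d)^2}3\right].$$

The double integral converges absolutely, so we may integrate over $v$ first. The result is $\Psi_k=(\pi\hbar p)^{-1/2}\int_{\mathbb R}dx\,g_k(\ell)\,e^{i\Phi/\hbar}$, with

$$\boxed{\,g_k(\ell)=\frac{2\pi}3(9\hbar\ell)^{1/3}\exp\!\left[\frac1\hbar\left(\frac{4k}3-\frac{2k^3}{27\ell}\right)\right]\mathrm{Ai}\!\left(\frac{E(\ell)}{(9\hbar\ell)^{2/3}}\right)}\tag{15}$$

Combining $x$ with $-x$ gives

$$\boxed{\,\Psi_k(p,q)=\frac1{\sqrt{\pi\hbar}}\int_0^p\frac{d\ell\;g_k(\ell)}{\ell^{3/2}\sqrt{1-\ell/p}}\,\cos\!\left[\frac{q+p\ell+2\ell^2-4\ell}{\hbar}\sqrt{\frac p\ell-1}\,\right]}\tag{16}$$

No approximation has been made. The general solution of the Wheeler-DeWitt equation was written in [5] as a transform of this type, with an arbitrary function of $\ell$. Eq. (15) identifies the function that the Bolt path integral selects.

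A global bound follows. Let $E_+=\max(E,0)$ and

$$W_k(\ell)=\frac{4k}3-\frac{2\,(k^3+E_+^{3/2})}{27\ell}. \tag{17}$$

This behaves as $-4k^3/27\ell$ at small $\ell$ and as $-2\ell^2$ at large $\ell$, so it has a finite maximum $W_k^{\max}$. For real $z$ one has $|\mathrm{Ai}(z)|\le\exp[-\frac23\max(z,0)^{3/2}]$, and therefore

$$|g_k|\le\tfrac{2\pi}3(9\hbar\ell)^{1/3}e^{W_k/\hbar}.$$

For $\hbar\le1$ we also have $e^{(W_k-W_k^{\max})/\hbar}\le e^{W_k-W_k^{\max}}$. The function $\ell^{-7/6}e^{W_k}$ is bounded by a multiple of $(1+\ell)^{-2}$, whose integral against $(1-\ell/p)^{-1/2}$ is bounded uniformly in $p$. Consequently

$$|\Psi_k(p,q)|\le C_k\,\hbar^{-1/6}\,e^{W_k^{\max}/\hbar}\qquad\text{for all }p,q>0,\quad 0<\hbar\le1, \tag{18}$$

with $C_k$ depending only on $k$. The Bolt wave function has no runaway direction.

### C. Taub-Bolt saddles

The action (6) has poles of orders $3,2,1$ at $N=\infty,0,-ik$, and so it has seven saddles. The reflection $N\to-\bar N$ preserves the weighting and reverses the phase.

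The poles cut the imaginary axis into three intervals, on which the phase vanishes. The weighting tends to $-\infty$ at both ends of the upper two intervals, and to $+\infty$ at both ends of the lowest. Each interval therefore contains a Euclidean saddle. Below we exhibit two further saddles with negative phase. Together with their mirror images, these complete the list.

The Euclidean saddles then never contribute. The ascent contour of the lowest one is the axis below $-ik$, which misses $\mathcal C$. The ascent contours of the other two are mirror symmetric, so their crossings with $\mathcal C$ cancel in pairs. The only saddle they could run into is the lowest one, and by (i) this has no effect.

The complex saddles are most easily found from $\mathcal S(N,x)$. Any critical point of $\mathcal S$ gives one of $S$: at a zero of $P$, the $x$ equation would require $q=P'\in\{0,-k^2\}$, which is impossible. Eliminating $v=\pm i\sqrt E$ from (13) leaves

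$$S_\pm=\Phi-\frac{4ik}3+\frac{2i\,(k^3\pm E^{3/2})}{27\ell}. \tag{19}$$

With $x(\ell)=\sqrt{p/\ell-1}$, we will also need

$$\frac{d\Phi}{d\ell}=\frac{p\,[q-Q(\ell)]}{2x\ell^2},\qquad Q(\ell)=p\ell-4\ell(1-\ell)\left(1-\frac{2\ell}p\right). \tag{20}$$

A curve of fixed $V$ reaches $q\to0$ at one end and $p\to0$ at the other, so no single expansion covers it. We divide it into three arcs, using constants $\lambda_1>2$ and $q_0$ that will be fixed at the end.

#### 1. The central arc: $\lambda\le\lambda_1$ and $q\ge q_0$

Set $\epsilon=q^{-1/2}$ and $y=\epsilon N$. Then

$$T\equiv\lambda\epsilon^3S=-y-\frac1y+\frac{(y^2-1)^2}{4y^2(y+ik\epsilon)}+4\lambda\epsilon^2y-\lambda^2\epsilon^2y^2(y+ik\epsilon). \tag{21}$$

This is analytic at $\lambda=0$, so the estimates below are uniform for $0<\lambda\le\lambda_1$. At $\epsilon=0$ it reduces to

$$T_0=-\frac{3y}4-\frac3{2y}+\frac1{4y^3}=-2-(y-1)^3+\dots$$

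For small $\epsilon$ there are thus two saddles near $y=1$, both with negative phase. By (iii), $T=\text{const}+u^3/3+Zu$ on a fixed disc, with $u\approx-3^{1/3}(y-1)$.

**Reduction to the Airy integral.** Deform the right half of $\mathcal C$ to

$$N=-\frac{ik}2+\frac r\epsilon\,e^{-i\vartheta},\qquad \sin\vartheta=\min\left\{\tfrac12,\tfrac34|r^2-1|\right\},\qquad r\ge0,$$

with $0\le\vartheta\le\pi/6$, and the left half to its mirror image. We claim that, for small $\epsilon$, $\mathrm{Im}\,T$ has a positive lower bound on this half-contour outside any fixed neighbourhood of $y=1$. There are three ranges of $r$.

- On compact ranges of $r>0$ the claim follows from
$$\mathrm{Im}\,T_0(re^{-i\vartheta})=\frac{\sin\vartheta}{4r^3}\left[3(r^2-1)^2-4\sin^2\vartheta\right]>0\qquad(r\ne1).$$
- At small $r$ we have $\vartheta=\pi/6$. With $s=r/\epsilon$, Eq. (9) gives $\mathrm{Im}\,P=-(8s^3+2ks^2+k^2s+k^3)/8$. The term $pq^2/4P$ in $S$ then has a positive imaginary part of order $pq^2/(k+s)^3$. All other terms are smaller by a factor $O((r+k\epsilon)^2)$.
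- At large $r$ the same formula for $\mathrm{Im}\,P$ shows that the last term of (21) has positive imaginary part. The other terms are dominated by $-3y/4$, whose imaginary part is also positive.

The two saddles have $\mathrm{Im}\,T=O(\epsilon)$, so their ascent lines can meet the contour only near $y=1$. On leaving the disc, these lines have $-\mathrm{Im}\,T$ above a fixed positive number. They are then higher than the entire contour and cannot meet it again.

Near $y=1$ the contour runs along $\arg u=\arctan\frac32$ and $\arg u=\pi-\arctan\frac32$, which lie in the two Airy valleys. The intersection numbers are therefore exactly those of (ii), and it remains to find $\arg Z$.

**The argument of $Z$.** In (13), let $\Phi_c=\Phi+2ik^3/27\ell$. The function $\lambda\epsilon^3\Phi_c$ is analytic in $(\ell/\lambda,\lambda,\epsilon)$. At $\epsilon=0$ it equals $-\sqrt{\lambda/\ell}-\sqrt{\ell/\lambda}$. It therefore has a non-degenerate critical point $\ell_c\approx\lambda$, which by (20) obeys

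$$q=Q(\ell_c)+\frac{4ik^3}{27p}\,x(\ell_c). \tag{22}$$

Let $\ell_*=\lambda\,[1+O(1/p)]$ be the real solution of $Q(\ell_*)=q$. Then

$$\mathrm{Re}\,\ell_c=\ell_*+O(\lambda\epsilon^6),\qquad \mathrm{Im}\,\ell_c=-\frac{4k^3}{27}\lambda\epsilon^3\,[1+O(\epsilon^2)]. \tag{23}$$

Now eliminate $\ell$ from (13) at fixed, bounded $v$. The correction to the value at $\ell_c$ is quadratic in the $\ell$-derivative of the $v$-dependent term. Thus

$$\lambda\mathcal S=\text{const}+\frac\lambda{9\ell_c}\left[\frac{v^3}3+E(\ell_c)\,v+\epsilon^3\left(av+\frac{v^3}3\right)^2B(v)\right],$$

where $a=E(\ell_c)-\ell_cE'(\ell_c)$ and $B$ is analytic and bounded.

The $v$-derivative of the square bracket has a critical point at $v=O(\epsilon^3a^2)$, where it takes the value

$$\hat E=E(\ell_c)+O(\epsilon^6a^4). \tag{24}$$

This derivative can therefore be written as $\tilde v^2+\hat E$, with $dv/d\tilde v=1+O(\epsilon^3)$. Its integral between its two zeros is $\frac{4i}3\hat E^{3/2}[1+O(\epsilon^3)]$. The second relation in (1) now gives

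$$Z=\epsilon^2\left(\frac\lambda{9\ell_c}\right)^{2/3}\hat E\,[1+O(\epsilon^3)],\qquad\text{so that}\qquad \arg Z=\arg\hat E+O(\epsilon^3). \tag{25}$$

The cube root is fixed by the first relation in (1), since $u_1-u_2\approx3^{-2/3}\epsilon\,(v_1-v_2)$.

**Counting the crossings.** Away from the zeros of $E$, Eq. (25) gives $\arg Z\approx0$ where $E(\lambda)>0$, and only the lower saddle $S_+$ contributes. Where $E(\lambda)<0$ it gives $\arg Z\approx\pi$, and both contribute. The zeros of $E$ are

$$\ell_\pm=\tfrac13\left(2\pm\sqrt{4-k^2}\right).$$

- For $k\ge3$ they are not real, and no Stokes phenomenon occurs.
- For $k=1$ they are simple. By (23), $Z/\epsilon^2$ passes the origin at a non-zero distance of order $\epsilon^3$. It reaches $|\arg Z|=2\pi/3$ when $\ell_*-\ell_\pm=\mp|\mathrm{Im}\,\ell_c|/\sqrt3+O(\epsilon^6)$.
- For $k=2$ we have $E=9(\ell-\frac23)^2$, and $a$ vanishes at $\ell_c=\frac23$. Hence $\arg Z=2\arg(\ell_c-\frac23)+O(\epsilon^3)$. As $\ell_c$ passes below $\frac23$, there are crossings at $\ell_*-\frac23=\mp|\mathrm{Im}\,\ell_c|/\sqrt3+O(\epsilon^6)$. Both saddles contribute between them.

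Each crossing happens only once. The error terms are analytic in $(\lambda,\epsilon)$, and $\epsilon=(V\lambda)^{-1/3}$, so near $\ell_\pm$ they keep their order when differentiated with respect to $\lambda$ at fixed $V$. For $k=1$, the real part of $Z/\epsilon^2$ has a derivative bounded away from zero, while the imaginary part has derivative $O(\epsilon^3)$. Hence $\mathrm{Re}\,Z+|\mathrm{Im}\,Z|/\sqrt3$ changes sign exactly once near each zero. For $k=2$ the same argument applies to the analytic square root of $Z$.

Inserting the crossings into $q=Q(\ell_*)$ and using (22), we obtain the Stokes lines for $k=1,2$:

$$\boxed{\,q_\pm(p)=p\ell_\pm-4\ell_\pm(1-\ell_\pm)\left(1-\frac{2\ell_\pm}p\right)\mp\frac{4k^3}{27\sqrt3\;p}\sqrt{\frac p{\ell_\pm}-1}+O(p^{-2})}\tag{26}$$

#### 2. The arc of small fibres: $q\le q_0$

Here $p\ge V/\sqrt{q_0}$ is large. With $N=\sqrt q\,y$,

$$\frac S{p\sqrt q}=-y-\frac1y+\frac{\sqrt q\,(y^2-1)^2}{4y^2(\sqrt q\,y+ik)}+O(1/p).$$

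The limiting function is stationary at $y=1$, with second derivative $-2ik/(\sqrt q+ik)\neq0$. This gives a saddle with $S=-2p\sqrt q+O(\sqrt q)$, which has negative phase and bounded weighting.

For the second saddle, hold $\eta=p/x$ fixed in (19). Then

$$S_+/p\to-q/\eta-\eta+i\beta/\eta^2,\qquad \beta=4k^3/27.$$

The saddle equation $\eta^3-q\eta+2i\beta=0$ has a simple root $\eta_1-i\eta_2$ with $\eta_{1,2}>0$, where $\eta_1^2=q+3\eta_2^2$ and $\eta_2(q+4\eta_2^2)=\beta$. At this root

$$\frac{S_+}p\to\frac{-2\eta_1^3+i\eta_2(q+6\eta_2^2)}{q+4\eta_2^2}, \tag{27}$$

uniformly for $0\le q\le q_0$. Its phase and its weighting are both negative and of order $p$. Throughout this arc the two saddles thus have negative phases and unequal weightings.

#### 3. The arc of large fibres: $\lambda\ge\lambda_1$

At large $|\ell|$, on the branch $\sqrt E\approx3\ell$, Eq. (19) reads

$$S_\pm=\Phi\pm i(2\ell^2-4\ell)+O(1),$$

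with an analytic remainder. Put $M=p/(x+i)=\ell(x-i)$. The identity $x^3+3x-2i=(x-i)^2(x+2i)$ gives

$$\Phi+i(2\ell^2-4\ell)=S_{\rm NUT}(M),\qquad \ell=\frac{M^2}{p-2iM}. \tag{28}$$

For the lower sign one replaces $i$ by $-i$. Take $\lambda_1=3\tau_0$ with $\tau_0\geq2$. Since $(pq)^3\ge V^4$ on this arc, section IV A shows that $\tau>\tau_0$ at large $V$.

Eq. (10) now gives $\rho^2\ge2\tau^2$, $\mu\ge\rho/\sqrt2$ and $p\le\rho^2/\tau$. On the disc $|M-N_0|\le\rho/2$, the variable $\ell$ is therefore finite and $|\ell|\ge\tau/16$.

On the same disc, $S_{\rm NUT}(M)-S_{\rm NUT}(N_0)$ equals $\rho^3/\tau$ times a uniformly bounded analytic function of $M/N_0$. Its critical point is uniformly non-degenerate, because

$$|N_0^2\,S''_{\rm NUT}(N_0)|=|2pq/N_0+2iN_0^2|\ge(2-\sqrt2)\,\rho^3/\tau .$$

Since $\rho^3/\tau>\tau_0^2$, for large $\tau_0$ a bounded analytic perturbation preserves this critical point and shifts its value by $O(1)$. The two Bolt saddles thus have

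$$S_+=S_{\rm NUT}(N_0)+O(1),\qquad S_-=\overline{S_{\rm NUT}(N_0)}+O(1). \tag{29}$$

By (11), both phases are negative and the weightings are unequal. The weighting of $S_-$ is at least $2\tau^2-4\tau-O(1)$, which diverges as $\alpha\to-1$. This is the runaway saddle of [5,9].

#### 4. Joining the arcs

First choose $\tau_0$, and hence $\lambda_1$, as the third arc requires. Next choose $q_0$ as the central arc requires. Finally take $V_0(k)$ so large that the estimates on both outer arcs hold for $V>V_0$, and that $\lambda$ is small at $q=q_0$.

At both ends of the central arc $E>0$, so only the saddle of lower weighting contributes. Along each outer arc the weightings never cross, and all other saddles have zero or positive phase. By (i), the higher saddle keeps its coefficient zero. The coefficient of the lower saddle then cannot jump either. We have proved the following.

> **For every $V>V_0(k)$, and over the whole range $-1<\alpha<\infty$, no Euclidean saddle contributes to (8). For $k=1,2$ there are exactly two Stokes phenomena, located by (26). Both mirror pairs of complex saddles contribute between them, and one pair contributes outside. For $k\ge3$ there is no Stokes phenomenon, and only the pair of lower weighting contributes.**

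For $k=1$, $\mathrm{Im}\,\hat E$ has opposite signs at the two crossings, so $Z$ winds once around the origin. The pair switched on at one crossing is therefore the pair that survives the other, as observed in [6].

As $V\to\infty$, the $k=1$ Stokes lines approach $\alpha=5\mp3\sqrt3$. These are the known values at which the asymptotic Bolt solutions merge [5,13]. For $k=2$ both lines approach $\alpha=1/2$, with a separation of order $1/V$.

Eq. (26) can be compared with the Stokes points reported in [6], which lie at $q=10$:

| $p$ reported in [6] | $q$ from Eq. (26) |
|---|---|
| $115.305$ | $q_-=10.0004$ |
| $7.28$ | $q_+=9.83$ |

Both differences are consistent with the $O(p^{-2})$ remainder.

### D. Dominant saddles

Let $k=1$, and take $V$ large at fixed $\lambda\ne\ell_\pm$. Expanding (19) and (28) about $\ell_*$ shows that the contributing Bolt and NUT saddles have weightings $W_1(\ell_*)$ and $4\ell_*-2\ell_*^2$, up to $O(1/V)$. Their difference is

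$$4\ell-2\ell^2-W_1=\frac2{27\ell}\left[E_+^{3/2}-(3\ell-1)(9\ell^2-15\ell+1)\right].$$

For $E\le0$ this vanishes only at $\ell=1/3$. For $E>0$, set $s=3\ell+1/(3\ell)$ and square. This gives $(s-4)^3=(s-2)(s-5)^2$, so $s=14/3$, and the sign selects $\ell=1/(7+2\sqrt{10})$.

We thus recover the infinite-volume transitions $\alpha=2$ and $\alpha=6+2\sqrt{10}$ [5]. At finite volume they lie on the curves $q=Q(\ell)+O(p^{-1/2})$. For $V=125$ these give $\alpha=2.23$ and $13.19$, in agreement with the values $2.2$ and $13.2$ of [6].

The constant in (18) can also be identified. The function $W_1$ increases up to $\ell_+$, so its maximum lies beyond that point. With $3\ell\nu=1+\sqrt E$ one has

$$W_1=\ell(1+4\nu-\nu^2)-\ell^2\nu(3-\nu^2).$$

This expression is stationary in $\nu$, that is, $\ell=2(2-\nu)/[3(1-\nu^2)]$. Stationarity in $\ell$ then requires

$$\nu^4+4\nu^3-6\nu^2+12\nu-3=0 .$$

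This is the quartic that determines Page's Einstein metric on $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ [14], the double of the Bolt manifold. Its positive root is $\nu\approx0.2817$, giving $W_1^{\max}\approx1.274$. By (18), the Bolt term is everywhere exponentially smaller than the isotropic NUT peak, whose weighting is $2$.

## V. Normalisability

Let $p\to\infty$ in (16), at fixed $\alpha$ and fixed $\hbar$. The function $g_k$ and its derivatives vanish faster than any power as $\ell\to0$ and $\ell\to\infty$, so the range $\ell>p^{1/4}$ is negligible. On the remaining range, (20) shows that $\ell_*$ is the only stationary point, with $\Phi''\approx-\frac12(p/\lambda)^{3/2}$. Stationary phase gives

$$\Psi_k=2q^{-3/4}\left[g_k(\lambda)\cos\left(\frac{\Phi(\ell_*)}\hbar-\frac\pi4\right)+O(1/p)\right]. \tag{30}$$

This is an expansion in the volume alone, and its leading coefficient is exact in $\hbar$.

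As in [5], we define probabilities by the conserved flux of one WKB branch. Across a surface of constant $p$, the flux density is proportional to $\mathrm{Im}(\bar\Psi\,\partial_q\Psi)$. Since $|\partial_q\Phi|=x\approx p/\sqrt q$, the flux is proportional to $pq^{-2}g_k^2\,dq$. The late-time distribution of the squashing is therefore

$$d\mathcal P_k\propto g_k\!\left(\frac1{1+\alpha}\right)^{2}d\alpha . \tag{31}$$

It is smooth, and it shows Airy fringes where $E<0$. Its tails are

$$\ln g_k^2\sim-\frac{8k^3\alpha}{27\hbar}\quad(\alpha\to\infty),\qquad \ln g_k^2\sim-\frac4{\hbar(1+\alpha)^2}\quad(\alpha\to-1).$$

The Bolt sector is thus normalisable for every $k$ and every $\hbar>0$.

For $S^3$ one must add the NUT term, integrated along the two complex thimbles as in [3,6]. Its weighting tends to zero at large $\alpha$ [4], so its normalisability depends on the prefactor [5,6]. For $S_{\rm NUT}$, Eq. (7) becomes

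$$\partial_NA+2\left(\frac pN-i\right)\partial_pA+\left(\frac1N+\frac ip\right)A=0,$$

with local general solution

$$A=\frac{\sqrt p}{N^2}\,R(w),\qquad w=\frac{p-2iN}{N^2}. \tag{32}$$

Suppose that $A(N,p)$ is analytic wherever the action is, and has at most a pole at $N=0$. Then $R$ must be a polynomial.

To see this, put $z=1/N$, so that $w=pz^2-2iz$. Near $z=i/p$ the pair $(N,w)$ is a good coordinate system, so (32) holds there. Hence $N^2A$ is invariant under $z\to2i/p-z$. This map sends $z=0$ to a regular point, so $N^2A$ is entire in $z$. It has polynomial growth, and a polynomial in $z$ with this symmetry is a polynomial in $w$.

At late times the saddle has $N_0\approx\sqrt q$, $|S''_{\rm NUT}|\approx2p/\sqrt q$, $w\to1+\alpha$ and $\tau\to\lambda$. Its amplitude again scales as $q^{-3/4}$, and its weighting tends to $4\lambda-2\lambda^2$. Therefore

$$d\mathcal P_{\rm NUT}\propto|R(1+\alpha)|^2\exp\left[\frac{4(1+2\alpha)}{\hbar(1+\alpha)^2}\right]d\alpha . \tag{33}$$

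This is not integrable for any non-zero polynomial $R$, and the exponentially small Bolt term cannot cancel its tail. Within this class of prefactors, the sum over the two topologies is not normalisable. An adjustment that restores normalisability, as proposed in [5], has to leave the class. For example, $R=1/w$ makes (33) integrable, but it introduces a pole at $N=-ip/2$, where the action is regular.

## VI. Discussion

The Stokes phenomena found in [6] originate in an Airy function that is present in the exact wave function. Its argument is proportional to $(3\ell-2)^2+k^2-4$, and the real zeros of this polynomial determine how many Stokes phenomena occur. The decay of the Airy function removes the Bolt runaway for the three-sphere and for every lens space $S^3/\mathbb Z_k$. Within the minisuperspace lapse integral, this answers the lens-space part of the question raised in [9].

For lens spaces, the contour and the KSW criterion select different saddles. By (4), the size of the bolt is

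$$p(0)=\ell\left[1-\frac{(k\pm\sqrt E)^2}{9\ell^2}\right].$$

For $k\ge3$ we have $\sqrt E>|3\ell-2|$, so the contributing saddle has $p(0)<0$ in the late-time limit. Allowability requires $\mathrm{Re}\,p(0)>0$ [9]. The allowable Bolt saddles therefore lie on the branch $S_-$, which does not contribute.

Changing the lapse contour does not resolve this. For $k\geq3$ and $V>V_0$, the saddle $S_-$ is the higher one at every squashing, so by (i) its coefficient is independent of $\alpha$ for any fixed class of contours. A contour that includes the allowable saddles must also include the runaway.

Three limitations should be kept in mind:

- We have shown that $V_0(k)$ exists but have not estimated it, so the classification of saddles does not cover small universes. Eqs. (16) and (18) do cover them.
- The exact formulae use a prefactor independent of $q$. The intersection numbers depend only on the action and the contour.
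- Inhomogeneous fluctuations have been omitted.

The last point matters most for the NUT term. Its tail at large $\alpha$ is the only obstruction to normalisability in this model, and the full one-loop determinant could change it.
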